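\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Frequency, Splitting, and Damping of the Breathing Mode of a BEC\\
in a Three-Dimensional Fermionic Reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the frequency and damping of the breathing mode of a small Bose-Einstein condensate in a collisionless Fermi sea, in three dimensions and from weak repulsion to full phase separation. The expansion parameter is the size ratio of the two clouds. For almost every harmonic trap we show, with an error bound, that the motion of the fermions does not shift the adiabatic frequency at first order. Instead it causes damping, at a rate fixed by single scattering trajectories. The undamped mode of the infinite-cylinder model is therefore a peculiarity of that geometry. For a phase-separated cigar we obtain closed expressions. The breathing mode becomes bound to the waist and splits into an equidistant ladder, and both the spacing and the damping follow from the dependence of the frequency on the atom number.
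\end{abstract}

\maketitle

When two quantum fluids separate, their dynamics depends on how energy and momentum pass through the interface. Ultracold Bose-Fermi mixtures give access to this question with tunable interactions. Strong repulsion separates a Bose-Einstein condensate (BEC) from a Fermi gas~\cite{Viverit,Lous}, and collective excitations have been used to probe such mixtures from weak to strong coupling~\cite{Huang19,Patel,Yan}.

Compression modes are especially sensitive, because they do work against the Fermi pressure. Huang \textit{et al.}~\cite{Huang19} excited the radial breathing mode of a small, cigar-shaped $^{41}$K condensate inside a large $^6$Li Fermi sea. Across phase separation the frequency rose by up to 40\%, reaching a plateau that depends on the atom number ratio $N_b/N_f$. The damping also tended to increase. Two models were used for the frequency. The adiabatic Fermi sea (AFS) model assumes that the fermions follow the BEC instantaneously. The full phase-separation (FPS) model tracks the fermion trajectories, but requires an impenetrable interface. Neither model accounts for the damping.

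The existing kinetic treatments of this mode rely on a high symmetry. Van Schaeybroeck and Lazarides~\cite{VSL} solved the separated mixture in a spherical trap, where damping requires a resonance with the fermion orbits. Huang~\cite{Huang20} developed the AFS and FPS models and added test-particle simulations, all for an infinite cylinder. Grochowski \textit{et al.}~\cite{Grochowski} simulated the elongated trap with hydrodynamic fermions and reproduced the measured frequencies by including thermal bosons. Friction exerted by the Fermi sea has been studied for the center-of-mass motion of a BEC~\cite{Jee} and for droplet nucleation~\cite{Solenov}.

In this Letter, we solve the collisionless problem in a three-dimensional trap, to first order in the size ratio of the clouds and at arbitrary repulsion. One formula replaces the two models. It identifies the AFS frequency as the leading term of a controlled expansion and supplies the missing damping. We then evaluate it for a phase-separated cigar and obtain the frequency, a splitting of the mode, and the damping rate in closed form.

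The role of the geometry can be understood from a single fermion. In a cylinder, a fermion reflected by the BEC is back within half a trap period and can return the energy it has gained. In the trap of Ref.~\cite{Huang19}, it moves up to $70\,\mu$m along the axis in this time, while the half-length of the BEC is about $17\,\mu$m. It usually misses the BEC, and the energy is lost. This is the one-body dissipation known from nuclear physics~\cite{Blocki,Koonin}. In a closed system, correlations between successive encounters can invalidate this picture~\cite{Barnett}, and a harmonic trap refocuses trajectories particularly well. The main task is thus to bound these recurrences.

Let $E_F$, $p_F=m_fv_F$, $n_f$, and $P_F=n_fp_Fv_F/5$ be the Fermi energy, momentum, density, and pressure of the reservoir, and let $g$ and $g_{bf}$ be the Bose-Bose and Bose-Fermi coupling constants. As in Ref.~\cite{Huang19}, two values of the scattering length $a_{bf}$ mark the transition. At $a_d$ the mean field $U=g_{bf}n_b$ reaches $E_F$ in the trap center. At $a_c$ the mixture separates completely in the Thomas-Fermi limit, which happens when~\cite{Viverit}
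\begin{equation}\label{eq:ac}
g_{bf}n_0=E_F,\qquad n_0=\sqrt{2P_F/g}.
\end{equation}

We consider small oscillations at zero temperature. The BEC obeys the Gross-Pitaevskii equation in a harmonic potential $V_b$ with radial frequency $\omega_b$. The fermions obey the Vlasov equation with $H=p^2/2m_f+V_f+U$, where $V_f=\frac12m_f\sum_iw_i^2x_i^2$. The BEC lies in the ellipsoid $B=\{V_f\le\epsilon^2E_F\}$, and we neglect its Gaussian tail outside. The size ratio $\epsilon$ is about $0.1$ in the experiment. We take $\epsilon\propto1/v_F\to0$ at fixed trap frequencies, bosonic parameters, $P_F$, and $a_{bf}/a_c$.

We make two assumptions on the equilibrium. It is a nondegenerate energy minimum, and $n_b$ decreases along rays from the center, with nonzero slope where $U=E_F$. For such single-peaked profiles, the slope condition excludes only the point $a_{bf}=a_d$.

Our main result is the following. Take a nondegenerate mode of the three-dimensional AFS model, with frequency $\omega_A$, displacement field $\boldsymbol\xi$, and density change $u=-\nabla\cdot(n_b\boldsymbol\xi)$. For all ratios $w_1\!:\!w_2\!:\!w_3$ outside a set of measure zero, the BEC responds near $\omega_A$ as an oscillator with the complex frequency
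\begin{equation}\label{eq:main}
\omega=\omega_A-i\gamma+O(\epsilon^{5/4}\omega_b),\qquad
\gamma=\frac{\displaystyle\int d\Phi\,\Big[g_{bf}\int u(\mathbf r(t))\,dt\Big]^2}
{\displaystyle4m_b\int n_b\,\xi^2\,d^3r}=O(\epsilon\,\omega_b).
\end{equation}
The time integral runs over one passage of a fermion through the static BEC. The measure $d\Phi=\delta(H-E_F)|v_n|\,dS\,d^3p/(2\pi\hbar)^3$ is the flux entering $B$ on the Fermi surface.

Equation~\eqref{eq:main} refers to the response recorded with a time window $e^{-\eta t}$, where $\eta\ge c\,\epsilon\,\omega_b$ for any fixed $c>0$. It therefore covers any fixed number of damping times. The derivation is given in Secs.~I--III of the Supplemental Material (SM). For an exactly axially symmetric fermion trap with almost any aspect ratio, our bound is weaker and covers times $\omega_bt\ll\epsilon^{-5/8}$. In that case $\gamma$ is the initial decay rate.

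The rate $\gamma$ connects two familiar forms of dissipation (SM, Sec.~IV). At weak coupling the trajectories are straight, and one recovers the Landau damping of phonons~\cite{Yip}, with $\gamma\propto a_{bf}^2$. For a sharp, reflecting interface with normal displacement $\xi_n$, one recovers the nuclear wall formula~\cite{Blocki},
\begin{equation}\label{eq:wall}
\gamma=\frac{3n_fp_F\oint\xi_n^2\,dS}{8m_b\int n_b\,\xi^2\,d^3r}.
\end{equation}

The FPS model describes the exceptional case of complete refocusing. In a cylinder or sphere with radial frequency $\omega_f$, a reflected fermion returns with the same angle of incidence, after a time that tends to $\pi/\omega_f$ as $\epsilon\to0$. Summing these echoes multiplies $\gamma$ by
\begin{equation}
1+2\sum_{k\ge1}e^{ik\pi\omega/\omega_f}=i\cot\frac{\pi\omega}{2\omega_f}.
\end{equation}
Away from resonances, the damping then turns into the real shift $\gamma\cot(\pi\omega_A/2\omega_f)$. In a generic trap this shift is absent.

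We now evaluate Eq.~\eqref{eq:main} for $a_{bf}>a_c$, taking the Thomas-Fermi limit after $\epsilon\to0$. The BEC is a cigar with axial frequency $\omega_z=\lambda\omega_b$ and waist radius $R$. Its density jumps from $n_0$ to zero on the surface $V_b=x\mu$, where $\mu$ is its chemical potential. The parameter $0<x<1$ is fixed by
\begin{equation}\label{eq:Y}
\frac{x^{3/2}(5-3x)}{2(1-x)^{5/2}}=Y\equiv\Big(\frac{\mu_{\rm free}}{gn_0}\Big)^{5/2}
\propto\frac{N_b}{N_f^{25/24}},
\end{equation}
where $\mu_{\rm free}$ is the chemical potential of the same BEC without fermions. The exponent $25/24$ shows why the plateau depends almost, but not exactly, on $N_b/N_f$ alone.

An infinite cylinder with the cross section of the waist, held at constant external pressure, would breathe at $\Omega=\sqrt{2\Lambda}\,\omega_b$. Here $\Lambda(x)$ is the smallest positive root of
\begin{equation}\label{eq:series}
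1+\sum_{k=1}^\infty x^k\prod_{l=1}^k\frac{l(l+1)-\Lambda}{l^2}=0 .
\end{equation}
This is the cylinder solution of Ref.~\cite{Huang20} without fermion dynamics and surface tension. As $Y$ increases, $\Omega$ falls strictly from infinity to the free value $\omega_0=2\omega_b$~\cite{Stringari}. We characterize its slope by
\begin{equation}\label{eq:sigma}
\sigma=-(1-x)\frac{d\ln\Lambda}{dx}
=-\frac{5(3-x)}{x(5-3x)}\,\frac{\partial\ln\Omega}{\partial\ln N_b}>0 .
\end{equation}

In a free BEC all cross sections breathe at $2\omega_b$. Under the Fermi pressure the thinner ones breathe faster, so that the oscillation becomes bound to the waist. For $\lambda\ll1$ we find a ladder of modes $j=0,1,2,\dots$ (SM, Sec.~V),
\begin{align}
\omega^{(j)}&=\Omega+\frac{2j+1}{4}\,\omega_z\sqrt{\sigma+x\sigma^2\Big(1-\frac1\Lambda\Big)}
+O(\lambda^2\omega_b),\label{eq:ladder}\\
\gamma&=\frac{15}{16}\,\sigma\,\frac{\omega_b^2R}{v_F}\,[1+O(\lambda)].\label{eq:gamma}
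\end{align}
The finite length raises the fundamental frequency at first order in $\lambda$, whereas in a free BEC it enters only at second order. An axially uniform drive excites the even members of the ladder, which then beat against each other.

Two cases are elementary. At $x=1/4$ the series terminates, giving $\Omega=\sqrt3\,\omega_0$ and $\sigma=135/47$. For $x\to0$ one finds $\Omega=2.405\,c_0/R\propto N_b^{-1/3}$, with $c_0=\sqrt{gn_0/m_b}$. The relative damping then becomes independent of $N_b$, with $\gamma/\Omega=0.78\,c_0/v_F$.

\begin{table}[h]
\caption{Equations~\eqref{eq:Y}--\eqref{eq:gamma} for the two data sets of Ref.~\cite{Huang19}, with $\omega_b/2\pi=171$\,Hz, $\omega_f/2\pi=300$\,Hz, $1/\lambda=7.6$, and a Bose-Bose scattering length of 60.9 Bohr radii. There are no adjustable parameters.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$N_b$ & $N_f$ & $Y$ & $x$ & $R$ ($\mu$m) & $\sigma$ & $\Omega/\omega_0$ & $\omega^{(0)}/\omega_0$ & $(\omega^{(2)}-\omega^{(0)})/2\pi$ & $\gamma/\omega_0$\\
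\hline
$1.6\times10^4$ & $1.0\times10^5$ & 3.06 & 0.481 & 2.2 & 0.95 & 1.28 & 1.30 & 25\,Hz & 0.026\\
$8.0\times10^3$ & $1.7\times10^5$ & 0.88 & 0.309 & 1.7 & 2.11 & 1.57 & 1.60 & 40\,Hz & 0.041
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the values for the K-Li experiment. They are estimates, since the healing length there is about $0.3R$ and the trap is close to axial symmetry. The fermionic damping is comparable to or larger than the measured background $\gamma/\omega_0\approx0.02$. It thus offers an explanation for the increase seen at phase separation, which was tentatively attributed to higher radial modes~\cite{Huang19}. Over the six periods recorded, the predicted beat would also appear as additional damping.

Like the earlier zero-temperature models, our theory overestimates the measured plateaus, which are near $1.2$ and $1.3$. It does narrow down the cause. At first order, the finite length raises the frequency by 1--2\%, and the fermion motion in a generic trap leaves it unchanged. Neither effect can supply the missing reduction at this order, which is consistent with the thermal mechanism of Ref.~\cite{Grochowski}.

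More generally, Eq.~\eqref{eq:main} applies to any nondegenerate mode of a small BEC. Its frequency probes the equation of state of the reservoir, and its width probes the scattering at the Fermi surface. The trap decides whether the reservoir absorbs the energy or gives it back. Detuning a spherical trap should therefore convert a frequency shift into a linewidth, which would be a direct test of the present theory.

\clearpage
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Frequencies are in units of $\omega_b$. In Secs.~I--III, $\epsilon$ is sufficiently small, $|\omega|$ is bounded, and $\eta={\rm Im}\,\omega>0$. The letter $C$ denotes constants independent of $\epsilon$ and $\omega$.

\section*{I. Response of the Fermi sea}

Let the boson density change by $u\,e^{-i\omega t}$. The distribution function is constant along trajectories, and a fermion gains energy at the rate $\partial_tU$. To linear order,
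\begin{equation}\label{S:df}
\delta f=-g_{bf}\,\delta(H-E_F)\Big[u(\mathbf r)+i\omega\int_0^\infty e^{i\omega t}u(\mathbf r(-t))\,dt\Big],
\end{equation}
where $\mathbf r(t)$ is the unperturbed trajectory through $(\mathbf r,\mathbf p)$. The first term gives $\delta n_f=-g_{bf}\rho u$, with the local density of states $\rho(\mathbf r)\le\rho_F=15P_F/4E_F^2$. This is the AFS response.

We insert Eq.~\eqref{S:df} into the Gross-Pitaevskii equation, linearized in density and phase and driven by a potential $\delta V$. On density changes with $\int u\,d^3r=0$, this gives
\begin{equation}\label{S:eom}
(K-\omega^2M-i\omega\Gamma_\omega)\,u=-\delta V .
\end{equation}
The inertia is $(u,Mu)=m_b\int n_b|\boldsymbol\xi|^2d^3r$, where $\boldsymbol\xi$ is the gradient field with $u=-\nabla\cdot(n_b\boldsymbol\xi)$. The stiffness $K$ is the second variation of the AFS energy
\begin{equation}\label{S:E}
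\int d^3r\Big[\frac{\hbar^2(\nabla\sqrt{n_b})^2}{2m_b}+V_bn_b+\frac g2n_b^2
-P_F\Big(1-\frac{U+V_f}{E_F}\Big)_+^{5/2}\Big].
\end{equation}
Dropping $V_f$ here, as in the reservoir approximation, is an $O(\epsilon^2)$ change. The remaining term is
\begin{equation}\label{S:G}
(u_1,\Gamma_\omega u_2)=g_{bf}^2\int\frac{d^3r\,d^3p}{(2\pi\hbar)^3}\,\delta(H-E_F)\,
u_1^*(\mathbf r)\int_0^\infty e^{i\omega t}u_2(\mathbf r(-t))\,dt .
\end{equation}

We use the norm $\|u\|^2=(u,Ku)$. At a nondegenerate minimum it controls the $H^1$ norm of $u/\sqrt{n_b}$. Since $n_b$ is bounded, the Sobolev inequality gives $\|u\|_{L^6}\le C\|u\|$.

\textit{Duration of a passage.} By our assumption on the profile, the continuous function $2(E_F-U)-\mathbf r\cdot\nabla U$ is positive on the compact part of $B$ where $U\le E_F$. Call its minimum $2\kappa E_F$. On the Fermi surface inside $B$,
\begin{equation}
\frac{d}{dt}(\mathbf r\cdot\mathbf p)=2(E_F-U)-\mathbf r\cdot\nabla U-4V_f\ge\kappa E_F .
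\end{equation}
Since $|\mathbf r\cdot\mathbf p|\le Cp_F$, no trajectory is trapped in $B$, and each passage lasts at most $t_m\le C\epsilon$. By Liouville's theorem, the measure in Eq.~\eqref{S:G} equals $d\Phi\,dt$ inside $B$.

For each passage define
\begin{equation}
A_i=g_{bf}\int u_i\,dt,\qquad \bar A_i=g_{bf}\int|u_i|\,dt .
\end{equation}
Let $\Phi$ be the total flux and $\langle\cdot\rangle$ the average with $d\Phi/\Phi$. H\"older's inequality in time gives $\langle\bar A_i^6\rangle\le t_m^5\,g_{bf}^6\,\rho_F\|u_i\|_{L^6}^6/\Phi$. Our scaling implies $g_{bf}^2\rho_F\le C$ and $g_{bf}^2\Phi\le C/\epsilon$. Therefore
\begin{equation}\label{S:A}
\Phi\langle\bar A_1^6\rangle^{1/6}\langle\bar A_2^6\rangle^{1/6}
\le C(g_{bf}^2\Phi)^{2/3}(g_{bf}^2\rho_F)^{1/3}t_m^{5/3}\|u_1\|\|u_2\|
\le C\epsilon\|u_1\|\|u_2\| .
\end{equation}

\textit{Current passage.} Consider the part of Eq.~\eqref{S:G} in which both points belong to the same passage. Replacing $e^{i\omega t}$ by 1 causes an error of at most $|\omega|t_m\Phi\langle\bar A_1\bar A_2\rangle\le C\epsilon^2\|u_1\|\|u_2\|$. Time reversal preserves $d\Phi$ and exchanges the order of the two points. The time-ordered integral is thus half of the unordered one,
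\begin{equation}\label{S:G0}
(u_1,\Gamma u_2)=\frac12\int d\Phi\,A_1^*A_2 .
\end{equation}
This form is real, symmetric, nonnegative, and independent of $\omega$. By Eq.~\eqref{S:A}, $\|\Gamma\|\le C\epsilon$.

\textit{Earlier passages.} Let $T$ map a passage to the preceding passage of the same fermion, and let $\tau$ be the time spent outside $B$ between them. The energy shell has finite measure, so $T$ is defined almost everywhere, and it preserves $d\Phi$. The $k$th earlier passage contributes at most
\begin{equation}
\Phi\Big\langle\bar A_1\,(\bar A_2\circ T^k)\prod_{l=0}^{k-1}e^{-\eta\,\tau\circ T^l}\Big\rangle
\le\Phi\langle\bar A_1^6\rangle^{1/6}\langle\bar A_2^6\rangle^{1/6}
\langle e^{-3k\eta\tau/2}\rangle^{2/3}.
\end{equation}
Here we used H\"older's inequality with exponents $6$, $6$, and $k$ times $3k/2$, together with the invariance of $d\Phi$. No independence of successive returns is assumed. Summing over $k$, we obtain for any trap
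\begin{equation}\label{S:bound}
\|\Gamma_\omega-\Gamma\|\le C\epsilon\,[\epsilon+\mathcal R(\eta)],\qquad
\mathcal R(\eta)=\sum_{k\ge1}\langle e^{-3k\eta\tau/2}\rangle^{2/3}.
\end{equation}

\section*{II. Recurrences in a harmonic trap}

The distribution of $\tau$ involves only the motion outside $B$, so it does not depend on the interaction. A fermion leaves $B$ with speed $v_F\sqrt{1-\epsilon^2}$, and its direction has a probability density of at most $1/\pi$ on the unit sphere. Until it returns,
\begin{equation}
x_i(t)=x_i(0)\cos w_it+(v_i/w_i)\sin w_it .
\end{equation}
In $B$ we have $|x_i|\le\epsilon v_F/w_i$. A return at time $t$ thus requires
\begin{equation}\label{S:ret}
|v_i\sin w_it|\le2\epsilon v_F\qquad(i=1,2,3).
\end{equation}
At least one component has $|v_i|\ge v_F/2$. For this $i$, Eq.~\eqref{S:ret} implies $|t-k\pi/w_i|\le C\epsilon$ with an integer $k\ge0$.

The case $k=0$ does not occur. At the exit $\dot V_f\ge0$. For $t\le C\epsilon$ we have $V_f\ll E_F$, so that $\ddot V_f=m_f\sum_lw_l^2(\dot x_l^2-w_l^2x_l^2)>0$ and the fermion keeps moving outward. Hence $\tau\ge\tau_0>0$, with $\tau_0$ independent of $\epsilon$.

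For $k\ge1$, put $s_{kl}=|\sin(k\pi w_l/w_i)|$. The other two components must satisfy $|v_l|s_{kl}\le C\epsilon v_F$. They are regular coordinates on the part of the velocity sphere with $|v_i|\ge v_F/2$. The probability of such a return is therefore at most
\begin{equation}\label{S:pk}
C\prod_{l\ne i}\min(1,\epsilon/s_{kl})\le C\epsilon^{15/8}\prod_{l\ne i}s_{kl}^{-15/16}.
\end{equation}

Now consider the sums
\begin{equation}
D_i=\sum_{k\ge1}k^{-17/16}\prod_{l\ne i}s_{kl}^{-15/16}.
\end{equation}
The integral of $|\sin k\pi\alpha|^{-15/16}$ over a unit interval of $\alpha$ is finite and independent of $k$. Each $D_i$ is thus locally integrable in the two ratios $w_l/w_i$, and so it is finite almost everywhere. The condition $D_1+D_2+D_3<\infty$ defines the traps for which Eq.~\eqref{eq:main} holds.

Summing Eq.~\eqref{S:pk} over $i$ and over $k\le Ct$ gives ${\rm Prob}(\tau\le t)\le C\epsilon^{15/8}t^{17/16}$. For $y>0$ it follows that
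\begin{equation}
\langle e^{-y\tau}\rangle\le e^{-y\tau_0/2}\langle e^{-y\tau/2}\rangle
\le C\epsilon^{15/8}\,y^{-17/16}e^{-y\tau_0/2}.
\end{equation}
We insert this into Eq.~\eqref{S:bound} and bound the sum by an integral,
\begin{equation}\label{S:R}
\mathcal R(\eta)\le C\epsilon^{5/4}\sum_{k\ge1}(k\eta)^{-17/24}e^{-k\eta\tau_0/2}
\le C\epsilon^{5/4}/\eta .
\end{equation}

If $w_1=w_2$, we keep only one factor in Eq.~\eqref{S:pk}, which contains the aspect ratio, and bound the other by 1. The same steps give $\mathcal R\le C\epsilon^{5/8}/\eta$ for almost every aspect ratio.

\section*{III. Line shape}

For $\eta\ge c\epsilon$, Eqs.~\eqref{S:bound} and \eqref{S:R} give $\|\Gamma_\omega-\Gamma\|\le C\epsilon^{5/4}$, and thus $\|\Gamma_\omega\|\le C\epsilon$.

The AFS modes solve $Ku=\omega_A^2Mu$ and have a discrete spectrum. Let $u$ be a nondegenerate one. For $\omega$ near $\omega_A$, the operator $K-\omega^2M$ has a bounded inverse on the complement of $u$. Only $\Gamma_\omega$ couples $u$ to this complement. Eliminating the other modes from Eq.~\eqref{S:eom} therefore changes the diagonal element by $O(\epsilon^2)$. The amplitude of $u$ is
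\begin{equation}
-\frac{(u,\delta V)+O(\epsilon)}
{(\omega_A^2-\omega^2)(u,Mu)-i\omega(u,\Gamma u)+O(\epsilon^{5/4})}.
\end{equation}
For $\omega-\omega_A=O(\epsilon)$ the denominator equals
\begin{equation}
2\omega_A(u,Mu)\,[\omega_A-i\gamma-\omega+O(\epsilon^{5/4})],\qquad
\gamma=\frac{(u,\Gamma u)}{2(u,Mu)}.
\end{equation}
With Eq.~\eqref{S:G0}, this is Eq.~\eqref{eq:main}.

\section*{IV. Weak coupling and sharp interface}

For $U\ll E_F$ the trajectories are straight, and $d\Phi=\rho_Fv_F\,d^2b\,d\hat{\mathbf v}/4\pi$ with impact parameter $\mathbf b$. We apply Parseval's theorem in $\mathbf b$ and use that the angular average of $\delta(\mathbf q\cdot\hat{\mathbf v})$ is $1/2q$. This gives
\begin{equation}
(u,\Gamma u)=\frac{\pi\rho_Fg_{bf}^2}{2v_F}\int\frac{d^3q}{(2\pi)^3}\frac{|\tilde u(\mathbf q)|^2}{q}.
\end{equation}
For a plane wave one obtains the Landau rate $\gamma=\pi\rho_Fg_{bf}^2n_bq/(4m_bv_F)$.

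For $a_{bf}>a_c$ we have $n_*\equiv E_F/g_{bf}<n_0$. In the Thomas-Fermi limit, the local energy density in Eq.~\eqref{S:E} is, up to a constant and the trap term,
\begin{equation}
e(n)=\tfrac12gn^2+P_F\big[1-(1-n/n_*)_+^{5/2}\big].
\end{equation}
For $n\ge n_*$ we have $e(n)-gn_0n=g(n-n_0)^2/2$. For $0<n<n_*$, the inequality $(1-n/n_*)^{5/2}<(1-n/n_0)^2$ gives $e(n)>gn_0n$. Minimizing $e(n)-(\mu-V_b)n$ thus yields $n_b=(\mu-V_b)/g$ where this exceeds $n_0$, and $n_b=0$ elsewhere. In particular $gn_0=(1-x)\mu$.

Integrating this profile gives $(\mu/\mu_{\rm free})^{5/2}x^{3/2}(5-3x)=2$, which is Eq.~\eqref{eq:Y}. The scaling of $Y$ follows from $\mu_{\rm free}\propto N_b^{2/5}$ and $n_0\propto E_F^{5/4}\propto N_f^{5/12}$. The second form of Eq.~\eqref{eq:sigma} follows from $d\ln Y/dx=5(3-x)/[2x(1-x)(5-3x)]$.

Every incident fermion is reflected once by the convex interface. In the thin interface layer $g_{bf}u=-\xi_n\partial_nU$. Hence $A$ equals $\xi_n$ times the momentum transfer, $A=2|p_n|\xi_n$. The angular average of $\cos^3\theta$, restricted to the incoming hemisphere, is $1/8$. With $\rho_F=3n_f/p_Fv_F$ we get $\int d\Phi\,A^2=\frac32n_fp_F\oint\xi_n^2\,dS$, which is Eq.~\eqref{eq:wall}.

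\section*{V. Modes of the phase-separated cigar}

Let $h$ be the change of the local chemical potential, so that $m_b\omega^2\boldsymbol\xi=\nabla h$. The continuity equation gives $m_b\omega^2h=-\nabla\cdot[(\mu-V_b)\nabla h]$~\cite{Stringari}. The density on the displaced interface remains $n_0$, which gives $h=\boldsymbol\xi\cdot\nabla V_b$ there.

We measure lengths in units of $L=\sqrt{2\mu/m_b\omega_b^2}$, so that $R=\sqrt x\,L$, and put $Z=\lambda z$. For axially symmetric modes, the bulk equation and the boundary condition together state that
\begin{equation}\label{S:RQ}
\omega^2=\frac{\frac12\int dZ\int d^2r\,(1-r^2-Z^2)\,[(\partial_rh)^2+\lambda^2(\partial_Zh)^2]}
{\int dZ\,\big[\int d^2r\,h^2+\pi(1-x)\,h^2|_{\rm edge}\big]}
\end{equation}
is stationary on the domain $r^2+Z^2\le x$.

\textit{Radial problem.} At $\lambda=0$ the cross sections decouple. For $Z=0$, with $s=r^2$ and $\omega^2=2\Lambda$, we have
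\begin{equation}\label{S:rad}
[s(1-s)h']'+\Lambda h=0,\qquad xh'(x)=\Lambda h(x).
\end{equation}
The regular solution $h=\sum_kc_ks^k$ has $k^2c_k=[k(k-1)-\Lambda]c_{k-1}$. The differential equation can be written as $(1-s)(sh')'=sh'-\Lambda h$. The boundary condition is therefore $(sh')'=0$ at $s=x$, which for $\Lambda\ne0$ is Eq.~\eqref{eq:series}.

The radial version of Eq.~\eqref{S:RQ} is
\begin{equation}\label{S:I}
\Lambda=\frac1I\int_0^xs(1-s)h'^2\,ds,\qquad I=\int_0^xh^2\,ds+(1-x)h(x)^2 .
\end{equation}
Since this quotient is stationary, we may differentiate it with respect to $x$ at fixed $h$. Using the boundary condition, we find
\begin{equation}\label{S:had}
-\frac{d\Lambda}{dx}=\frac{x(1-x)h'(x)^2}{I},\qquad\text{or}\qquad
\frac{(1-x)^2h(x)^2}{I}=\frac{x\sigma}{\Lambda}.
\end{equation}
The values $h(x)$ and $h'(x)$ cannot both vanish, so $\sigma>0$.

For $\Lambda\le2$ no term of Eq.~\eqref{eq:series} is negative, and there is no root. For $2<\Lambda<6$ the sum decreases to $-\infty$ as $x\to1$, and there is a root. Hence $\Lambda$ decreases to 2 as $x\to1$. For $x\to0$, Eq.~\eqref{eq:series} becomes $J_0(2\sqrt{\Lambda x})=0$ and $x\sigma\to1$. For $x=1/4$ we have $\Lambda=6$, $h=1-6s+6s^2$, and $I=47/640$. These give the two special cases in the main text.

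\textit{Axial binding.} Rescaling $r$ by $\sqrt{1-Z^2}$ maps the cross section at $Z$ onto Eq.~\eqref{S:rad}, with $x$ replaced by $(x-Z^2)/(1-Z^2)$. The local squared frequency is thus $\Omega^2[1+\sigma Z^2+O(Z^4)]$.

We now map all cross sections onto a fixed disk, set $Z=\sqrt\lambda\,\zeta$, and expand Eq.~\eqref{S:RQ}. By reflection symmetry only integer powers of $\lambda$ occur. At lowest order the mode is $F(\zeta)h(s)$. The radial equation for the first correction is solvable if and only if
\begin{equation}\label{S:osc}
-\beta F''+\sigma\Omega^2\zeta^2F=\frac{\omega^2-\Omega^2}{\lambda}\,F,\qquad
\beta=\frac1{2I}\int_0^x(1-s)h^2\,ds .
\end{equation}
The solutions are Hermite functions, which are exponentially small at the tips of the cigar, and
\begin{equation}\label{S:levels}
\omega^2=\Omega^2+(2j+1)\lambda\,\Omega\sqrt{\beta\sigma}.
\end{equation}
With the first correction included, the residual in the mode equation is $O(\lambda^2)$ at fixed $j$ and $x$. The problem is self-adjoint, so an exact eigenvalue lies within $O(\lambda^2)$ of each level.

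To evaluate $\beta$, put $W=s(1-s)h'$. Equation~\eqref{S:rad} implies $[W^2+\Lambda s(1-s)h^2]'=\Lambda(1-2s)h^2$, and $W(x)=\Lambda(1-x)h(x)$. Therefore
\begin{equation}
\int_0^x(1-2s)h^2\,ds=(1-x)\,[\Lambda(1-x)+x]\,h(x)^2 .
\end{equation}
We add $\int_0^xh^2ds=I-(1-x)h(x)^2$ and use Eq.~\eqref{S:had} to obtain
\begin{equation}
\beta=\tfrac14\big[1+x\sigma(1-1/\Lambda)\big].
\end{equation}
Taking the square root of Eq.~\eqref{S:levels} gives Eq.~\eqref{eq:ladder}. As checks, $\beta\to1/4$ for $x\to1$, as for a free cylindrical BEC~\cite{Zaremba}, and $\beta\to1/2$ for $x\to0$, as for sound in a uniform fluid.

\textit{Damping.} We exclude accidental degeneracies with short-wavelength surface modes. To leading order in $\lambda$, the displacement is then radial, $\xi\propto2rh'(s)F(\zeta)$, and confined to the waist. The envelope $F$ cancels in Eq.~\eqref{eq:wall}. The central density is $n_0/(1-x)$, so Eqs.~\eqref{S:I} and \eqref{S:had} give
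\begin{equation}
\frac{\oint\xi_n^2\,dS}{\int n_b\,\xi^2\,d^3r}
=\frac{2x^{3/2}(1-x)h'(x)^2}{n_0L\Lambda I}
=\frac{2x\sigma}{(1-x)\,n_0R}.
\end{equation}
Finally we insert $n_fp_F=5gn_0^2/2v_F$ and $gn_0/m_b=(1-x)\omega_b^2R^2/2x$ into Eq.~\eqref{eq:wall}. The result is Eq.~\eqref{eq:gamma}.

\end{document}
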